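\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\rem}{\par\medskip\noindent{\bf Remark: }}
\newcommand{\pf}{\par\noindent{\em Proof.}\quad}
\newcommand{\QED}{\hfill Q.E.D.\par\medskip}

\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\CA}{{\mathcal A}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CU}{{\mathcal U}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pbr}[1]{\{#1\}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{\bf Birational Weyl group action and\\
orders of vanishing of $\tau$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
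\maketitle

\begin{abstract}
We give a short elementary proof of the theorems of Noumi and Yamada on
the birational Weyl group action attached to a nilpotent Poisson algebra.
The regularity of the $\tau$-cocycle follows from one inequality between
orders of vanishing, for every generalized Cartan matrix, and the Coxeter
relations follow from regularity by counting degrees.
\end{abstract}

\section*{Introduction}

In this paper we reprove the three main theorems of Noumi and Yamada
\cite{NY2}. They state that a Poisson algebra whose generators
$\varphi_i$ obey the Serre relations gives rise to a birational canonical
action of the Weyl group, that this action extends to $\tau$-functions,
and that the resulting $\tau$-cocycle is polynomial on dominant weights.
The last statement goes back to a conjecture in \cite{NY1}.

In \cite{NY2} the Coxeter relations are reduced to six identities in rank
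two, of which those for $B_2$ and $G_2$ are checked by computer.
Polynomiality is proved there for symmetrizable Cartan matrices, through
the Gauss decomposition in a Kac-Moody group and its integrable modules.
Kuroki found a second route by quantization, also in the symmetrizable
case. He derives the Coxeter relations from the Verma identities
\cite{Ku1} (see also \cite{FK}), and polynomiality from translation
functors \cite{Ku2}.

We prove polynomiality first, for arbitrary words in the generators $s_i$.
It is a formal consequence of the inequality
\[
\ord_i(s_is_jF)\ \ge\ \ord_i(s_iF)\qquad(i\ne j)
\]
for regular $F$, where $\ord_i$ is the order of vanishing along
$\varphi_i=0$. The inequality holds because $s_j$ is given by the Taylor
series of a vector field whose conjugate by $s_i$ is tangent to this
divisor. The Coxeter relations then follow from the fact that a polynomial
of degree zero is a constant. The proof uses no representation theory and
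does not distinguish the types of rank two. It also removes the hypothesis
of symmetrizability, which to our knowledge had not been done.

Our induction is modelled on the proofs of the Laurent phenomenon by the
caterpillar lemma \cite{FZ} and by upper bounds \cite{BFZ}. For Weyl
groups acting on rational surfaces, Tsuda \cite{T} likewise follows the
multiplicities of $\tau$-functions through simple reflections, and
normalizes them by their value at one point. No result of these papers is
needed below.

\medskip
Section 1 contains the statements, and Section 2 shows the mechanism in
type $A_2$. Regularity is proved in Section 3. In Section 4 we deduce the
Coxeter relations, together with their formal version. Section 5 comments
on the hypotheses and the scope of the method.

\section{Summary of results}

\subsection{Birational realization of the Weyl group}

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix (GCM): the
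entries are integers, $a_{ii}=2$, $a_{ij}\le0$ for $i\ne j$, and $a_{ij}=0$
exactly when $a_{ji}=0$. The set $I$ may be infinite, provided that each
row has finitely many nonzero entries. Put $m_{ij}=2,3,4,6$ when
$a_{ij}a_{ji}=0,1,2,3$ respectively, and $m_{ij}=\infty$ for the remaining
pairs $i\neq j$. The Weyl group $W$ is the Coxeter group with these
exponents.

We use three lattices,
\[
Q^\vee=\bigoplus_{i\in I}\BZ h_i,\qquad
Q=\bigoplus_{i\in I}\BZ\alpha_i,\qquad
L=\bigoplus_{i\in I}\BZ\Lambda_i,
\]
with $\br{h_i,\alpha_j}=a_{ij}$ and $\br{h_i,\Lambda_j}=\delta_{ij}$.
Where an element of $L$ is expected, $\alpha_j$ means its image
$\sum_k a_{kj}\Lambda_k$; the map $Q\to L$ need not be injective.
Reflections act on $L$ and on indeterminates $\lambda=(\lambda_k)_{k\in I}$ by
\[
r_i\Lambda=\Lambda-\br{h_i,\Lambda}\alpha_i,\qquad
r_i(\lambda_k)=\lambda_k-a_{ki}\lambda_i .
\]
These are the dual of the usual action on $Q^\vee$ and, with
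$\lambda_k=h_k$, that action itself. The only fact about $W$ that we quote
is that $r_i^2=1$, and $(r_ir_j)^{m_{ij}}=1$ for $m_{ij}<\infty$, in these
linear actions \cite[Proposition 3.13]{Kac}.

Let $\CA_0$ be a Poisson algebra over $\BC$ without zerodivisors, and
write $\ad(f)=\pbr{f,\cdot\,}$. Suppose that $\CA_0$ is generated, as a
Poisson algebra, by nonzero elements $\varphi_i$ $(i\in I)$ with
\begin{equation}\label{serre}
\ad(\varphi_i)^{1-a_{ij}}(\varphi_j)=0\qquad(i\ne j).
\end{equation}
Let $\CA=\CA_0[\lambda]$, with the $\lambda_k$ Poisson central, and let
$\CK$ be its field of fractions. Letting $r_i$ act trivially on $\CA_0$,
we set
\begin{equation}\label{defs}
X_i=\frac1{\varphi_i}\ad(\varphi_i),\qquad
R_i=\exp(\lambda_iX_i),\qquad s_i=R_i\,r_i .
\end{equation}
As recalled in Section \ref{sec-der}, $s_i$ is an automorphism of
$\CA[\varphi_i^{-1}]$, and hence of $\CK$.

\begin{thm}\label{thm-A}
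The $s_i$ preserve the Poisson bracket of $\CK$, and they satisfy
\begin{equation}\label{cox}
s_i^2=1,\qquad (s_is_j)^{m_{ij}}=1\quad(i\ne j,\ m_{ij}<\infty).
\end{equation}
\end{thm}

\subsection{$\tau$-Functions and their regularity}

Adjoin invertible indeterminates $\tau_k$ $(k\in I)$, and write
$\tau^\Lambda=\prod_k\tau_k^{\br{h_k,\Lambda}}$ for $\Lambda\in L$.
We extend $s_i$ to $\CK[\tau^{\pm1}]$ by
\begin{equation}\label{deftau}
s_i(\tau^\Lambda)=\varphi_i^{\br{h_i,\Lambda}}\,\tau^{r_i\Lambda}.
\end{equation}
Thus $s_i(\tau_i)=\varphi_i\tau_i\tau^{-\alpha_i}$, and $s_i$ fixes the
other $\tau_k$.

\begin{thm}\label{thm-B}
The relations \eqref{cox} hold on $\CK[\tau^{\pm1}]$.
\end{thm}

By a {\em word} we mean a product $w=s_{j_1}\cdots s_{j_p}$, reduced or
not. The {\em $\tau$-cocycle} $\phi_w(\Lambda)\in\CK^\times$ is defined by
\[
w(\tau^\Lambda)=\phi_w(\Lambda)\,\tau^{r_{j_1}\cdots r_{j_p}\Lambda}.
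\]
Once Theorem \ref{thm-B} is known, it depends only on the element of $W$
represented by $w$.

\begin{thm}\label{thm-C}
For any GCM $A$, any word $w$ and any $k\in I$, the element
$\phi_w(\Lambda_k)$ belongs to $\CA=\CA_0[\lambda]$.
\end{thm}

These are Theorems 1.1, 1.2 and 1.3 of \cite{NY2}, where the third is
stated for symmetrizable $A$. Since $\phi_w$ is multiplicative in
$\Lambda$, Theorem \ref{thm-C} extends to all dominant $\Lambda\in L$.

\section{An example of rank 2}

In type $A_2$, take $\CA=\BC[a,b,x,y,z]$, where $a=\lambda_1$,
$b=\lambda_2$, $x=\varphi_1$, $y=\varphi_2$, and $z=\pbr{x,y}$ is central.
Then
\[
\begin{array}{c||cc|ccc}
 & a & b & x & y & z\\ \hline
s_1 & -a & a+b & x & y+az/x & z\\
s_2 & a+b & -b & x-bz/y & y & z
\end{array}
\]
For $f\in\CA$ one has
\[
s_2(f)=\sum_{n\ge0}\frac{b^n}{n!}D^n(f),\qquad
D=-\frac zy\,\partial_x+\partial_a-2\partial_b .
\]
Although $s_1$ has a pole along $x=0$, the conjugate
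\[
s_1Ds_1=\frac{z}{xy+az}\,(y\,\partial_y-x\,\partial_x)-\partial_a-\partial_b
\]
is regular at the generic point of this divisor, and tangent to it. So it
does not lower the order of vanishing in $x$, and $s_1s_2(f)$ vanishes at
least to the same order as $s_1(f)$. The same computation works for every
GCM, as we show next.

\section{Regularity of the $\tau$-cocycle}

\subsection{Derivations attached to $\tau$-monomials}\label{sec-der}

The operator $\ad(\varphi_i)$ is a derivation of both the product and the
bracket. The elements killed by some power of it therefore form a Poisson
subalgebra, which is all of $\CA$ by \eqref{serre}. Since
$X_i^n=\varphi_i^{-n}\ad(\varphi_i)^n$, the derivation $X_i$ is locally
nilpotent on $\CA[\varphi_i^{-1}]$. It is also a derivation of the
bracket, because
\[
\pbr{X_if,g}+\pbr{f,X_ig}-X_i\pbr{f,g}
=-\varphi_i^{-2}\bigl(\pbr{\varphi_i,f}+\pbr{f,\varphi_i}\bigr)
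\pbr{\varphi_i,g}=0 .
\]
Hence $R_i$ is a Poisson automorphism of $\CA[\varphi_i^{-1}]$. As $r_i$
commutes with $X_i$ and changes the sign of $\lambda_i$, we have
\[
s_i=R_ir_i=r_iR_i^{-1}.
\]
So $s_i$ is a Poisson involution of $\CK$. By \eqref{deftau} and
$\br{h_i,r_i\Lambda}=-\br{h_i,\Lambda}$, it is an involution of
$\CK[\tau^{\pm1}]$ as well.

A {\em $\tau$-monomial} is an element $F=f\tau^\Lambda$ with
$f\in\CK^\times$ and $\Lambda\in L$. We call it {\em regular} if $f\in\CA$.
The $\tau$-monomials form a group stable under the $s_i$. To each of them
we attach a derivation of $\CK$,
\[
\nabla_F=\frac1f\ad(f)+\partial_\Lambda,\qquad
\partial_\Lambda=\sum_{k\in I}\br{h_k,\Lambda}
\frac{\partial}{\partial\lambda_k},
\]
so that $\nabla_{FG}=\nabla_F+\nabla_G$. This is the Hamiltonian
derivation of $\log F$ for Kuroki's extension of the bracket to the
$\tau$-variables \cite{Ku2}. The next lemma is a form of
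\cite[Proposition 3.7]{NY2} for a single reflection.

\begin{lem}\label{lem-cov}
For every $\tau$-monomial $F$, one has $s_i\nabla_Fs_i=\nabla_{s_iF}$.
\end{lem}
\pf
For $F\in\CK^\times$ this holds because $s_i$ is a Poisson involution. It
remains to take $F=\tau^\Lambda$. On $\CA[\varphi_i^{-1}]$ we have
$\partial_\Lambda R_i=R_i(\partial_\Lambda+\br{h_i,\Lambda}X_i)$ and
$r_i\partial_\Lambda r_i=\partial_{r_i\Lambda}$. Therefore
\[
s_i\partial_\Lambda s_i=r_iR_i^{-1}\partial_\Lambda R_ir_i
=\br{h_i,\Lambda}X_i+\partial_{r_i\Lambda},
\]
which is $\nabla_{s_iF}$ by \eqref{deftau}.
\QED

The reflection $s_j$ is governed by the single $\tau$-monomial
$\eta_j=\varphi_j\tau^{-\alpha_j}$.

\begin{lem}\label{lem-taylor}
For $\Lambda\in L$ and $f\in\CA$, one has
\[
s_j(\tau^\Lambda)=\eta_j^{\br{h_j,\Lambda}}\tau^\Lambda,\qquad
s_j(f)=\sum_{n\ge0}\frac{\lambda_j^n}{n!}\,\nabla_{\eta_j}^n(f),
\]
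and the sum is finite.
\end{lem}
\pf
The first formula restates \eqref{deftau}. The derivation
$\nabla_{\eta_j}=X_j-\partial_{\alpha_j}$ is a difference of two commuting
locally nilpotent derivations of $\CA[\varphi_j^{-1}]$. So
$\exp(t\nabla_{\eta_j})$ is an algebra homomorphism from $\CA$ to
$\CA[\varphi_j^{-1}][t]$. Follow it by the substitution $t=\lambda_j$. The
composite agrees with $R_j$ on $\CA_0$ and sends $\lambda_k$ to
$\lambda_k-a_{kj}\lambda_j$. Hence it is $s_j$.
\QED

\subsection{Orders of vanishing in the universal case}

Let $\frn$ be the Lie algebra with generators $\varphi_i$ $(i\in I)$ and
defining relations \eqref{serre}. It is graded by $Q$, with
$\deg\varphi_i=\alpha_i$. The {\em universal case} is
$\CA_0=\Sym(\frn)$, with the Poisson bracket induced from $\frn$. We stay
in this case throughout this subsection.

Now $\CA$ is a polynomial ring in the $\lambda_k$ and a homogeneous basis
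of $\frn$, which we choose to contain the $\varphi_i$. Let $\ord_i(f)$ be
the exponent of the variable $\varphi_i$ in $f\in\CK$, with
$\ord_i(0)=\infty$, and put $\ord_i(f\tau^\Lambda)=\ord_i(f)$. Since $s_i$
preserves $\CA[\varphi_i^{-1}][\tau^{\pm1}]$, a regular $\tau$-monomial $F$
satisfies
\begin{equation}\label{crit}
s_iF\ \text{is regular}\quad\Longleftrightarrow\quad\ord_i(s_iF)\ge0 .
\end{equation}

\begin{prop}\label{prop-key}
If $F$ is a regular $\tau$-monomial and $i\ne j$, then
\[
\ord_i(s_is_jF)\ge\ord_i(s_iF).
\]
\end{prop}
\pf
Put $m=-a_{ij}$. By \eqref{serre} and \eqref{deftau},
\[
s_i(\eta_j)=P\,\tau^{-r_i\alpha_j},\qquad
P=\varphi_i^m\,s_i(\varphi_j)
=\sum_{n=0}^m\frac{\lambda_i^n}{n!}\,\varphi_i^{m-n}
\ad(\varphi_i)^n(\varphi_j)\in\CA .
\]
We claim that
\begin{equation}\label{P}
\varphi_i\ \text{does not divide}\ P,\qquad
\varphi_i\ \text{divides}\ \pbr{\varphi_i,P}.
\end{equation}
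Only the term $n=m$ matters for either assertion. That term is killed by
$\ad(\varphi_i)$, by \eqref{serre}, which gives the second one.

For the first, it suffices to see that $u=\ad(\varphi_i)^m(\varphi_j)$ is
nonzero in $\frn$; for then it is a nonzero linear form in variables other
than $\varphi_i$. It is nonzero in the free Lie algebra, as its expansion
in the free associative algebra contains $\varphi_i^m\varphi_j$ with
coefficient $1$. Moreover no defining relation contributes to its degree
$m\alpha_i+\alpha_j$. Indeed, the two relations involving only $i$ and $j$
have degrees $(m+1)\alpha_i+\alpha_j$ and $\alpha_i+(1-a_{ji})\alpha_j$,
and the latter has too many $\alpha_i$'s if $m=0$, and too many
$\alpha_j$'s if $m>0$. This proves \eqref{P}.

Let $\CO$ be the valuation ring of $\ord_i$. By Lemma \ref{lem-cov},
\[
E:=s_i\nabla_{\eta_j}s_i=\frac1P\ad(P)-\partial_{r_i\alpha_j}.
\]
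By \eqref{P}, this derivation maps $\CA$ into $\CO$ and $\varphi_i$ into
$\varphi_i\CO$. By the Leibniz rule it preserves $\CO$, and then
$\varphi_i^n\CO$ for every $n\in\BZ$. In other words, $E$ does not lower
$\ord_i$.

Write $F=f\tau^\Lambda$ and apply $s_i$ to the formulas of
Lemma \ref{lem-taylor}:
\[
s_is_j(\tau^\Lambda)=s_i(\eta_j)^{\br{h_j,\Lambda}}\,s_i(\tau^\Lambda),
\qquad
s_is_j(f)=\sum_{n\ge0}\frac{(r_i\lambda_j)^n}{n!}\,E^n(s_if).
\]
As $\ord_i(P)=0$, the first gives
$\ord_i(s_is_j\tau^\Lambda)=\ord_i(s_i\tau^\Lambda)$. The second, a finite
sum, gives $\ord_i(s_is_jf)\ge\ord_i(s_if)$. Adding the two proves the
proposition.
\QED

Let $\CU$ be the set of $\tau$-monomials $F$ such that $F$ and all the
$s_iF$ $(i\in I)$ are regular. It contains every $\tau_k$, by
\eqref{deftau}.

\begin{prop}\label{prop-U}
The set $\CU$ is stable under every $s_j$.
\end{prop}
\pf
Let $F\in\CU$. Then $s_jF$ and $s_js_jF=F$ are regular. For $i\ne j$ we
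have $\ord_i(s_is_jF)\ge\ord_i(s_iF)\ge0$, so $s_is_jF$ is regular by
\eqref{crit} applied to $s_jF$.
\QED

\subsection{Proof of Theorem \ref{thm-C}}

In the universal case, Proposition \ref{prop-U} shows that $w(\tau_k)$ is
regular for every word $w$, as required.

For an arbitrary $\CA_0$, let $\pi$ be the Poisson homomorphism
$\Sym(\frn)\to\CA_0$ sending $\varphi_i$ to $\varphi_i$, extended so as to
fix the variables $\lambda$ and $\tau$. For each $i$ it extends further to
the rings with $\varphi_i$ inverted, and there it commutes with $s_i$, by
\eqref{defs} and \eqref{deftau}. Thus $\pi(s_iF)=s_i\pi(F)$ for $F\in\CU$.
Since $\CU$ is stable, induction on the length of a word $w$ gives
\begin{equation}\label{spec}
w(\pi(F))=\pi(w(F))\qquad(F\in\CU).
\end{equation}
For $F=\tau_k$ the right side lies in $\CA[\tau^{\pm1}]$. This proves
Theorem \ref{thm-C}.

\rem
The integrality noted in \cite[Section 5]{NY2} also holds for every GCM.
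In the universal case, let $\CS\subset\frn$ be the smallest additive
subgroup that contains the $\varphi_i$ and is closed under the bracket and
the operators $\ad(\varphi_i)^n/n!$. Each of its homogeneous components is
a lattice in the corresponding component of the rational form of $\frn$,
and that of degree $\alpha_i$ is $\BZ\varphi_i$. So
$\CA_\BZ=\BZ[\lambda][\CS]$ is a polynomial ring over $\BZ$ having the
$\varphi_i$ among its variables, and $\CA=\CA_\BZ\otimes\BC$. Hence
$\CA\cap\CA_\BZ[\varphi_i^{-1}]=\CA_\BZ$. As $s_i$ preserves
$\CA_\BZ[\varphi_i^{-1}]$, Theorem \ref{thm-C} and induction on the length
give $\phi_w(\Lambda_k)\in\CA_\BZ$.

\section{The Coxeter relations}

\subsection{Proof of Theorems \ref{thm-A} and \ref{thm-B}}

We have seen that the $s_i$ are involutions and preserve the bracket. Fix
$i\ne j$ with $a_{ij}a_{ji}\le3$, and put $w=(s_is_j)^{m_{ij}}$.

\begin{prop}\label{prop-fix}
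In the universal case, $w$ fixes $\tau_k$ and $s_k(\tau_k)$ for every
$k\in I$.
\end{prop}
\pf
Let $F=f\tau^\Lambda$ be one of these two elements. Then $F\in\CU$, and
$f=1$ or $f=\varphi_k$. Grade $\CA$ by $Q$, giving the $\lambda$-variables
degree $0$. The operator $X_l$ has degree $0$, so $s_l$ preserves the
grading of $\CA[\varphi_l^{-1}]$. By \eqref{deftau}, applying $s_l$ to a
regular $\tau$-monomial with homogeneous coefficient adds a multiple of
$\alpha_l$ to the degree of the coefficient, and subtracts the same
multiple from the exponent of $\tau$. Hence, by Proposition \ref{prop-U},
\[
w(F)=g\,\tau^{\Lambda-\gamma},\qquad\gamma\in\BZ\alpha_i+\BZ\alpha_j,
\]
where $g\in\CA$ is homogeneous of degree $\deg f+\gamma$.

Since $(r_ir_j)^{m_{ij}}=1$ on $L$, the image of $\gamma$ in $L$ is zero,
and in particular $\br{h_i,\gamma}=\br{h_j,\gamma}=0$. These two equations
for $\gamma$ have determinant $4-a_{ij}a_{ji}\ne0$, so $\gamma=0$. The
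components of $\CA$ of degrees $0$ and $\alpha_k$ are $\BC[\lambda]$ and
$\BC[\lambda]\varphi_k$. Therefore $w(F)=c\,F$ with $c\in\BC[\lambda]$.

To find $c$, apply \eqref{spec} to the algebra $\CA_0=\BC$, with zero
bracket and all $\varphi_l=1$. In that case $\pi(F)=\tau^\Lambda$, and each
$s_l$ acts on the exponents of $\tau$ simply by $r_l$. So
$\tau^\Lambda=w(\tau^\Lambda)=c\,\tau^\Lambda$, and $c=1$.
\QED

Now let $\CA_0$ be arbitrary. By \eqref{spec} and
Proposition \ref{prop-fix}, $w$ fixes all $\tau_k$ and $s_k(\tau_k)$. Hence
it fixes $\varphi_k=s_k(\tau_k)\,\tau_k^{-1}\tau^{\alpha_k}$. It also fixes
the $\lambda_k$, on which it acts as $(r_ir_j)^{m_{ij}}$. Since $w$
preserves the bracket, and the $\varphi_k$ generate $\CA_0$ as a Poisson
algebra, $w$ is the identity on $\CK[\tau^{\pm1}]$. Theorems \ref{thm-A}
and \ref{thm-B} are proved.

\subsection{Formal version}

Noumi and Yamada also prove a version with no hypothesis on generators
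\cite[Theorem 3.2]{NY2}. We recover it from Proposition \ref{prop-fix} by
their device of differentiating in $\lambda$.

\begin{thm}\label{thm-formal}
Let $\CR$ be any Poisson algebra over $\BC$ containing invertible elements
$\varphi_i$ $(i\in I)$ that satisfy \eqref{serre}. Then the automorphisms
$s_i$ of $\CR[[\lambda]][\tau^{\pm1}]$ defined by \eqref{defs} and
\eqref{deftau} satisfy \eqref{cox}.
\end{thm}
\pf
The exponentials now converge as power series in $\lambda$. The proofs that
$s_i$ is an involution preserving the bracket of $\CR[[\lambda]]$, of
Lemma \ref{lem-cov} (for $F=f\tau^\Lambda$ with $f$ invertible in
$\CR[[\lambda]]$), and of \eqref{spec} apply unchanged. So
$w=(s_is_j)^{m_{ij}}$ fixes every $\tau_k$, by Proposition \ref{prop-fix}.
By Lemma \ref{lem-cov} it then commutes with
$\nabla_{\tau_k}=\partial/\partial\lambda_k$. For $\psi\in\CR$, the series
$w(\psi)$ is therefore equal to its constant term. That term is $\psi$,
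because no $s_l$ changes constant terms. Finally, $w$ fixes the
$\lambda_k$ and acts termwise on power series. Hence $w=1$.
\QED

\rem
As in \cite[Section 3]{NY2}, it follows that Theorems \ref{thm-A} and
\ref{thm-B} remain true when the $\varphi_i$ do not generate $\CA_0$,
provided that each $\ad(\varphi_i)$ is locally nilpotent on it. Take for
$\CR$ the field of fractions of $\CA_0$. The fractions $f/g$ with
$f,g\in\CA$ and $g|_{\lambda=0}\ne0$ form a subring of $\CK$ that contains
$\CA$, is stable under the $s_i$, and embeds equivariantly in
$\CR[[\lambda]]$.

\section{Concluding remarks}

(1) Apart from local nilpotence, the Serre relations enter only through
the two assertions of \eqref{P}. The vanishing of
$\ad(\varphi_i)^{1-a_{ij}}(\varphi_j)$ makes the vector field $E$ tangent
to $\varphi_i=0$, and the nonvanishing of
$\ad(\varphi_i)^{-a_{ij}}(\varphi_j)$ keeps it free of a pole there. The
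second assertion can fail in a quotient of $\Sym(\frn)$, which is why we
work in the universal case and specialize afterwards. Both involve only
the pair $i,j$, so no symmetrizability is required.

\smallskip\noindent
(2) The longer proofs yield additional information. That of \cite{NY2}
expresses the $\tau$-cocycle through matrix coefficients of integrable
modules, and that of \cite{Ku2} covers quantum $\tau$-functions. We do not
recover these two results.

\end{document}
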